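\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}

\title{Optimal Robust Estimation of Discrete Distributions under\\ Local Differential Privacy, in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

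\begin{abstract}
A distribution on $d$ symbols is to be estimated in total variation from $n$ batches of $k$ samples. Every sample goes through an $\alpha$-locally differentially private mechanism, and a fraction $\epsilon$ of the batches is inserted by an adversary. For $\alpha<1$, a small known $\epsilon$ and $n\gtrsim d$, Chhor and Sentenac found the minimax rate up to a factor $\sqrt{\log(1/\epsilon)}$. We remove the factor and the restrictions. For all $n,k,d$, all $\alpha\in(0,\infty]$, $\epsilon<1/2$ and $\delta\le 1/5$, the minimax error at confidence $1-\delta$ is, up to absolute constants,
\[
1\wedge\sqrt{\frac{d_\alpha}{k}\left(\log\Big(1+\frac{\epsilon^2}{1-2\epsilon}\Big)+\frac{d+\log(1/\delta)}{(1-2\epsilon)n}\right)},
\qquad d_\alpha=1\vee\frac{d\,e^\alpha}{(e^\alpha-1)^2}.
\]
This rate is attained by a polynomial-time algorithm that knows neither $\epsilon$ nor $\delta$. Without privacy, the algorithm reaches error $O(\epsilon/\sqrt k)$ from $O(d/\epsilon^2)$ untrusted batches, which answers a question of Qiao and Valiant. Its main component is a filter that applies the same weights to the data and to a simulation of the current model.
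\end{abstract}

\section{Introduction}

A statistician who collects data from many sources faces two difficulties at once. Some sources cannot be trusted, and the honest ones must protect the individuals whose records they hold.

The first difficulty is the subject of robust statistics. Polynomial-time estimators are now available for many high-dimensional problems, most of them based on filtering out suspicious observations \cite{DKKLMS19}. For light-tailed data with a fraction $\epsilon$ of outliers, the usual filters stop at an error of order $\epsilon\sqrt{\log(1/\epsilon)}$, even when an error of order $\epsilon$ is statistically possible.

The second difficulty is addressed by local differential privacy, under which every record is randomized before it leaves its owner \cite{DJW18}. The analyst has to amplify the randomized messages to remove their bias, and forged messages are amplified with them. Privacy therefore increases the damage that an adversary can do \cite{CSU21}.

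We study the model of Chhor and Sentenac \cite{CS23}, which contains both difficulties. Each honest source sends a batch of $k$ privatized samples from an unknown distribution $p$ on $d$ symbols. An adversary reads these batches and adds batches of its own. We determine the minimax rate for estimating $p$ over the whole range of the parameters, and we attain it in polynomial time.

\subsection{Related work}

Under privacy alone, the $\ell_1$ rate from $N$ samples is $d/(\alpha\sqrt N)$ for $\alpha\le1$ \cite{DJW18}. The dependence on larger values of $\alpha$ was found by Ye and Barg \cite{YB18}; see also \cite{ASZ19}.

Under contamination alone, the problem is that of learning from untrusted batches. Qiao and Valiant \cite{QV18} proved that the optimal error is of order $\epsilon/\sqrt k$. Their algorithms take time exponential in $d$ or in $k$, and they asked whether the same error can be reached in time polynomial in all parameters \cite[Section 1.3]{QV18}. Chen, Li and Moitra \cite{CLM20} obtained $\epsilon\sqrt{\log(1/\epsilon)/k}$ in quasi-polynomial time, and Jain and Orlitsky \cite{JO20} obtained it in polynomial time. Kamath, Majid, Moitra, Mouzakis and Ullman \cite{KMMMU26} recently reached this error with a sum-of-squares estimator, against an adversary who may also \emph{replace} clean batches. They also prove a statistical query lower bound, which indicates that the logarithm is unavoidable against that stronger adversary. In \cite{QV18,CS23}, and here, the adversary can only \emph{add} batches.

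For the mean of a Gaussian, additive contamination is known to allow error $O(\epsilon)$ in polynomial time \cite{DKKLMS18,DKPP23}. These algorithms filter along about $\log(1/\epsilon)$ directions at once and treat the remaining subspace by exhaustive search over medians. They rely on the symmetry of the Gaussian law and on the Hanson--Wright inequality, and their sample size exceeds $d/\epsilon^2$ by at least polylogarithmic factors. Batch averages are discrete and in general skewed, and our loss is $\ell_1$, so we use a different method. The regime $\epsilon\to1/2$ has also been studied for mean estimation \cite{CSS24,PN26}.

With both constraints, the case $k=1$ is treated in \cite{CSU21,ASZ21}. The closest work to ours is \cite{CS23}. For $\alpha<1$, small $\epsilon$ and failure probability of order $e^{-d}$, it shows that the minimax rate lies between constant multiples of
\begin{equation}\label{eq:CS}
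\Big(\frac{d}{\alpha\sqrt{kn}}+\frac{\epsilon}{\alpha}\sqrt{\frac dk}\Big)\wedge1
\qquad\text{and}\qquad
\Big(\frac{d}{\alpha\sqrt{kn}}+\frac{\epsilon\sqrt{\log(1/\epsilon)}}{\alpha}\sqrt{\frac dk}\Big)\wedge1 .
\end{equation}
The upper bound requires $n\gtrsim d$ and a known $\epsilon$. Contamination that takes place \emph{before} privatization leads to different rates; see \cite{LBY23} and, for univariate batches under federated privacy, \cite{NBY26}.

\subsection{Summary of the contributions}

We prove that the lower bound in \eqref{eq:CS} is the true rate and is attained in polynomial time. The algorithm does not use $\epsilon$ and needs no condition on $n$. This settles three of the questions left open in \cite{CS23}. We also give matching upper and lower bounds for every privacy level, every $\delta\le1/5$ and every $\epsilon<1/2$. The case $\alpha=\infty$ answers the question of \cite{QV18}, including its version in which the clean batches come from slightly different distributions.

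The main new ingredient is a filter that makes no attempt to spare the clean batches. It may take a constant fraction of their weight, and it cancels the resulting bias by applying the same weights to simulated batches. Comparing weighted data with an equally weighted model is a classical idea \cite{Windham95,BHHJ98}. Here the weight function is built by a sequence of semidefinite programs, of the kind introduced for batches in \cite{JO20}.

\section{Setting}

\subsection{Definitions}

Let $d\ge2$, let $\Pd\subset\R^d$ be the set of probability vectors on $[d]=\{1,\dots,d\}$, and let $e_1,\dots,e_d$ be the canonical basis. Put $F=\{\pm1\}^d$, so that $\|x\|_1=\max_{f\in F}f^\top x$. Recall that $\|p-q\|_1=2\TV(p,q)$. We write $\Ell$ for the set of positive semidefinite $d\times d$ matrices with unit diagonal. For $M\in\Ell$, the seminorm $|x|_M=(x^\top Mx)^{1/2}$ satisfies $|x|_M\le\|x\|_1$. Note that $ff^\top\in\Ell$ for all $f\in F$.

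A Markov kernel $Q$ from $[d]$ to a measurable space $\mathcal Z$ is \emph{$\alpha$-locally differentially private} ($\alpha$-LDP) if $Q(S|j)\le e^\alpha Q(S|j')$ for all measurable $S$ and all $j,j'\in[d]$. The value $\alpha=\infty$ means that there is no constraint. We set $Qp=\sum_jp_jQ(\cdot|j)$.

The letters $c,C$ denote positive absolute constants that may change from line to line. Constants with a subscript are fixed. Running times count operations on real numbers.

\subsection{Model}

Let $n,k\ge1$ and $\epsilon\in[0,1/2)$, with $\epsilon n$ an integer. Put $n'=(1-\epsilon)n$ and $\kappa=1-2\epsilon$. The statistician chooses an $\alpha$-LDP mechanism $Q$, and the data arise in three steps \cite{CS23}.
\begin{enumerate}
\item Nature draws $n'$ independent batches, each made of $k$ independent samples from $p\in\Pd$.
\item Each sample is passed independently through $Q$. This gives the clean batches $Y=(Y^1,\dots,Y^{n'})$, each with law $(Qp)^{\otimes k}$.
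\item An adversary who knows $p$, $Y$ and the estimator adds $\epsilon n$ elements of $\mathcal Z^k$ and permutes the $n$ batches.
\end{enumerate}
We write $\mathcal C(Y)$ for the set of families $(Z^1,\dots,Z^n)$ that the adversary can produce. The indices of the good and the adversarial batches form sets $B_G$ and $B_A$, which the statistician does not know.

\begin{definition}
The minimax rate $\psi^*_\delta=\psi_\delta^*(n,k,\alpha,d,\epsilon)$ is the infimum of the numbers $\psi$ for which some $\alpha$-LDP mechanism and some estimator $\widehat p:\mathcal Z^{nk}\to\Pd$ satisfy
\begin{equation}\label{eq:def}
\sup_{p\in\Pd}\Prob_p\Big(\sup_{z\in\mathcal C(Y)}\|\widehat p(z)-p\|_1>\psi\Big)\le\delta .
\end{equation}
If the event is not measurable, outer probability is meant.
\end{definition}

Our upper bound holds in a larger model, taken from \cite{QV18}. We call the clean batches \emph{$\eta$-heterogeneous} if, in step 1, batch $b$ is drawn from a fixed $p^b\in\Pd$ with $\|p^b-p\|_1\le\eta$. The model above is the case $\eta=0$.

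\section{Results}

Define
\[
d_\alpha=1\vee\frac{d\,e^\alpha}{(e^\alpha-1)^2},\qquad
h(\epsilon)=\log\Big(1+\frac{\epsilon^2}{1-2\epsilon}\Big),\qquad
\psi_\delta=\sqrt{\frac{d_\alpha}{k}\Big(h(\epsilon)+\frac{d+\log(1/\delta)}{(1-2\epsilon)n}\Big)},
\]
with $d_\infty=1$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $d\ge2$, $n,k\ge1$, $\alpha\in(0,\infty]$, $\epsilon\in[0,1/2)$ and $\delta\in(0,1/5]$,
\[
c\,(\psi_\delta\wedge1)\le\psi^*_\delta\le C\,(\psi_\delta\wedge1).
\]
The upper bound is attained by a mechanism and a randomized algorithm that depend on neither $\epsilon$ nor $\delta$, and that run in time polynomial in $n$, $k$ and $d$.
\end{theorem}

The theorem follows from Proposition~\ref{prop:lower} and Theorem~\ref{thm:upper} below. We comment on the main regimes.
\begin{itemize}
\item For $\alpha\le1$ and $\epsilon\le1/4$, we have $d_\alpha\asymp d/\alpha^2$ and $h(\epsilon)\asymp\epsilon^2$. Taking $\delta=e^{-d}$ gives, for every $n$,
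\[
\psi^*_\delta\asymp\Big(\frac{d}{\alpha\sqrt{kn}}+\frac\epsilon\alpha\sqrt{\frac dk}\Big)\wedge1 .
\]
\item Privacy acts only by reducing the batch size from $k$ to $k/d_\alpha$. This extends an observation of \cite{CS23} to all $\alpha$. We have $d_\alpha\asymp de^{-\alpha}$ for $1\le\alpha\le\log d$, and $d_\alpha\asymp1$ for $\alpha\ge\log d$.
\item As $\epsilon\to1/2$, the contamination has two effects. The term $h(\epsilon)$ grows like $\log(1/\kappa)$, and the effective number of batches drops to $\kappa n$, the excess of good batches over adversarial ones.
\end{itemize}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
Let $\delta\le1/5$. If an $\alpha$-LDP mechanism and an estimator satisfy \eqref{eq:def}, then $\psi\ge c\,(\psi_\delta\wedge1)$.
\end{proposition}

The proof is in Appendix~\ref{app:lower}. If two clean families differ in at most $\epsilon n$ batches, the adversary can turn both into the same data set. We use this fact twice. Combined with a coupling, as in \cite{ASZ21}, it gives the term $h(\epsilon)$. It also turns any robust estimator into an estimator that uses only $\kappa n$ clean batches, which gives the other two terms. In both cases the effect of the mechanism is controlled by a $\chi^2$ bound averaged over a hypercube of distributions, in the manner of \cite{YB18,ACT20}.

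\section{Upper bound}\label{sec:upper}

We use a signed, blockwise form of randomized response, related to the schemes of \cite{YB18,ASZ19}. Its advantage is that batch averages are sub-Gaussian at the right scale for every $\alpha$. Set
\[
m=d\wedge\lfloor e^\alpha\rfloor,\qquad s=\lceil d/m\rceil,\qquad
\beta=\frac{e^\alpha-1}{e^\alpha-1+2m},\qquad \sigma^2=\frac{2s}{\beta^2k},
\]
with $m=d$ and $\beta=1$ if $\alpha=\infty$. Split $[d]$ into $s$ nonempty blocks $I_1,\dots,I_s$ of size at most $m$. On input $X\in[d]$, the mechanism $Q$ proceeds as follows.
\begin{enumerate}
\item Independently for each block $I_i$, draw $U_i$ uniformly from $\{\pm e_j:j\in I_i\}$.
\item Draw $\zeta\sim\mathrm{Bernoulli}(\beta)$. If $\zeta=1$, overwrite the vector of the block containing $X$ with $e_X$.
\item Release the sum of the $s$ vectors.
\end{enumerate}
Thus $\mathcal Z$ consists of the vectors of $\{-1,0,1\}^d$ with exactly one nonzero entry in each block. For $\alpha=\infty$ the output is $e_X$, that is, the raw sample. Each batch is summarized by
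\[
W^b=\frac1{\beta k}\sum_{l=1}^kZ^b_l .
\]

\begin{theorem}[Upper bound]\label{thm:upper}
Algorithm~\ref{alg:main} runs in time polynomial in $n,k,d$. With probability at least $1-e^{-nk}$ over its random seed, the map $z\mapsto\widehat p(z)$ that it computes has the following property. For all $p\in\Pd$, $\epsilon\in[0,1/2)$, $\eta\ge0$, $\delta\in(0,1)$ and all $\eta$-heterogeneous clean batches,
\[
\Prob\Big(\sup_{z\in\mathcal C(Y)}\|\widehat p(z)-p\|_1>C(\psi_\delta+\eta)\Big)\le\delta .
\]
\end{theorem}

Fixing one good seed gives a deterministic estimator. Since $\|\widehat p-p\|_1\le2$ always holds, the upper bound of Theorem~\ref{thm:main} follows. With a random seed the failure probability is at most $\delta+e^{-nk}$, and the bound is trivial when $\delta<e^{-nk}$, because then $\psi_\delta\ge1$. Taking $\alpha=\infty$ gives the answer to the question of \cite{QV18}.

\begin{corollary}[Untrusted batches]
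Suppose that the samples are not privatized, that $0<\epsilon\le1/4$ and that $n\ge(d+\log(1/\delta))/\epsilon^2$. From $\eta$-heterogeneous clean batches and $\epsilon n$ added ones, Algorithm~\ref{alg:main} finds in polynomial time a vector $\widehat p$ with $\|\widehat p-p\|_1\le C(\eta+\epsilon/\sqrt k)$, with probability at least $1-2\delta$.
\end{corollary}

\subsection{Description of the algorithm}

The algorithm first locates $p$ at the scale $\sigma$ of a single batch. It then halves the error repeatedly.

\paragraph{Localization.}
For $f\in F$, let $\med(f)$ be a median of the $n$ numbers $f^\top W^b$. It estimates $f^\top p$ for any $\epsilon<1/2$, but there are $2^d$ directions to consider. Following a suggestion of \cite{QV18}, we look for an approximate separation oracle. We maximize a logarithmic objective reminiscent of Tyler's scatter estimator \cite{Tyler87}, and then move along the direction found, as in the descent method of \cite{CFB19}. Because of the logarithm, the maximizer cannot neglect any group that holds a constant fraction of the batches.

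\begin{algo}[\textsc{Localize}]\label{alg:loc}
Let $q_1$ be the uniform distribution. For $i=1,\dots,dk$:
\begin{enumerate}
\item Put $x_b=(W^b-q_i)/\sigma$. Find $M\in\Ell$ that maximizes $\mathcal L(M)=\frac1n\sum_b\log(1+|x_b|_M^2)$ up to an additive error $1/4$.
\item Draw $N$ independent copies $f^1,\dots,f^N$ of $\sign(g)$, where $g\sim\mathcal N(0,M)$.
\item Among them, choose $f$ with the largest $|\med(f)-f^\top q_i|$, and put $\Delta_i=\med(f)-f^\top q_i$.
\item Let $q_{i+1}$ be the Euclidean projection of $q_i+\Delta_if/d$ on $\Pd$.
\end{enumerate}
Return a vector $q_i$ for which $|\Delta_i|$ is smallest.
\end{algo}

\paragraph{Refinement.}
Let $q$ be the current estimate and put $x_b=(W^b-q)/\sigma$. For $p'\in\Pd$ and a function $\phi$ on $\R^d$, write
\[
\E_{p'}\phi=\E\,\phi\big((W-q)/\sigma\big),\qquad\text{where $W$ summarizes a clean batch drawn from $p'$.}
\]
The centering is always at $q$. The discrepancy between the data and the current model is
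\[
\D\phi=\frac1n\sum_{b=1}^n\phi(x_b)-\E_q\phi ,
\]
and its second term can be estimated by simulation. For a positive semidefinite matrix $A$, define
\[
w_A(x)=e^{-x^\top Ax},\qquad H(A)=\D\big(w_A(x)\,xx^\top\big),\qquad v(A)=\D\big(w_A(x)\,x\big).
\]
The next routine uses $L=\sqrt{2dk}$ and absolute constants $\theta$ and $\Lambda$, fixed in \eqref{eq:constants}. The parameter $r$ is a guess for $\|q-p\|_1/\sigma$.

\begin{algo}[\textsc{Refine}$(q,r)$]\label{alg:ref}
Put $J=\lceil L^4/r\rceil$, $\gamma=\theta/J$ and $A=0$. Repeat $J$ times:
\begin{enumerate}
\item Estimate $H(A)$ by $\widehat H$, using $N$ simulated batches.
\item Find $M\in\Ell$ that maximizes $\langle M,\widehat H\rangle$ up to an additive error $r$.
\item If $\langle M,\widehat H\rangle>\Lambda r$, replace $A$ by $A+\gamma M$.
\item Otherwise, estimate $v(A)$ by $\widehat v$, using $N$ simulated batches. Stop and return a point of $\Pd$ closest to $q+\sigma\widehat v$ in $\ell_1$.
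\end{enumerate}
If step 4 is never reached, return $q$.
\end{algo}

The reason why no logarithm appears is the following. Suppose that $r$ is a valid guess and exceeds $\epsilon$ and the sampling error by a large constant factor.
\begin{itemize}
\item Each update of $A$ lowers $\D w_A$, the total weight of the data minus that of the model. This quantity cannot fall below $-O(r)$, since the good batches alone carry almost as much weight as the model. So the loop stops while $A$ is still small.
\item When it stops, the weighted second moment of the data exceeds that of the model by $O(r)$ in every direction. The good batches account for the model's part, so the adversarial batches contribute $O(r)$. By the Cauchy--Schwarz inequality, they move $v(A)$ by $O(\sqrt{\epsilon r})$, a small fraction of $r$.
\item Because $A$ is small, the good batches and the model together contribute $(p-q)/\sigma$ to $v(A)$, up to a small fraction of $r$.
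\end{itemize}
A standard filter has to bound the effect of the clean batches that it deletes, and this costs the factor $\sqrt{\log(1/\epsilon)}$. Here that effect is subtracted.

\paragraph{Adaptation.}
We do not know at which $r$ the refinement ceases to be valid. We therefore run it at all scales and reject large moves, so that the invalid calls do little harm. This is a form of Lepski's method \cite{Lepski91}; see \cite{JOR22} for its use with an unknown contamination level. The absolute constant $K$ is also fixed in \eqref{eq:constants}.

\begin{algo}[Main procedure]\label{alg:main}
Let $q$ be the output of \textsc{Localize}. For $r=K,K/2,K/4,\dots$, as long as $r\ge n^{-1/2}$, compute $q'=\textsc{Refine}(q,r)$, and replace $q$ by $q'$ if $\|q'-q\|_1\le2\sigma r$. Output $\widehat p=q$.
\end{algo}

\subsection{Technical results}

All the lemmas of this section are proved in Appendix~\ref{app:upper}. The first is the classical rounding bound for $\Ell$ \cite{Nesterov98}.

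\begin{lemma}[Rounding]\label{lem:round}
Let $M\in\Ell$, $g\sim\mathcal N(0,M)$ and $f=\sign(g)$. Then $|x|_M^2\le\frac\pi2\E(f^\top x)^2$ for all $x\in\R^d$.
\end{lemma}

\begin{lemma}[Properties of the mechanism]\label{lem:mech}
The mechanism $Q$ is $\alpha$-LDP, and $2/k\le\sigma^2\le48d_\alpha/k$. Every batch, clean or not, satisfies $\|W-q\|_1\le\sigma L$ for all $q\in\Pd$. A clean batch drawn from $p'$ satisfies $\E W=p'$ and
\[
\E\exp\big(tf^\top(W-p')/\sigma\big)\le e^{t^2/2}\qquad\text{for all }f\in F,\ t\in\R .
\]
\end{lemma}

The next lemma compares two models on smooth test functions. It takes the place of a Gaussian approximation and holds for every $k$.

\begin{lemma}[Change of distribution]\label{lem:change}
Suppose that $|\phi(x')-\phi(x)|\le\ell(x)\|x'-x\|_1$ whenever $\|x'-x\|_1\le3$. Then, for all $q,p'\in\Pd$,
\[
|\E_{p'}\phi-\E_q\phi|\le\frac{4\|p'-q\|_1}{\sigma}\,\sup_{p''\in[q,p']}\E_{p''}\ell ,
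\]
where $[q,p']$ is the segment between $q$ and $p'$.
\end{lemma}

We call a seed \emph{accurate} if, on every input in $\mathcal Z^{nk}$, the following bounds hold throughout the run.
\begin{itemize}
\item In \textsc{Localize}, each entry of $\frac1N\sum_lf^l(f^l)^\top$ is within $1/500$ of the corresponding entry of $\E\,\sign(g)\sign(g)^\top$.
\item In \textsc{Refine}, each entry of $\widehat H-H(A)$ is at most $r/d^2$ in absolute value, and $\|\widehat v-v(A)\|_1\le r/16$.
\end{itemize}

\begin{lemma}[Running time]\label{lem:time}
There is a choice of $N$, polynomial in $n,k,d$, for which the seed is accurate with probability at least $1-e^{-nk}$. The running time is then polynomial in $n,k,d$.
\end{lemma}

From now on we fix an accurate seed, as well as $p$, $(p^b)$, $\epsilon$, $\eta$ and $\delta$. Define
\[
\rho=\Big(h(\epsilon)+\frac{d+\log(1/\delta)}{\kappa n}+\frac{\eta^2}{\sigma^2}\Big)^{1/2},
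\qquad \xi_b=\frac{W^b-p}{\sigma}\quad(b\in B_G).
\]
By Lemma~\ref{lem:mech}, $\sigma\rho\le7\psi_\delta+\eta$, so our goal is an error of order $\sigma\rho$. Since $h(\epsilon)\ge\epsilon^2/2$ and $e^{h(\epsilon)}=(1-\epsilon)^2/\kappa$, we have
\begin{equation}\label{eq:rho}
\epsilon\le2\rho,\qquad \eta\le\sigma\rho,\qquad n^{-1/2}\le\rho,\qquad \log(1/\kappa)\le\rho^2+\log4 .
\end{equation}
Let $\mathcal A=\{tM:0\le t\le1,\ M\in\Ell\}$. For $A\in\mathcal A$, $f\in F$ and $j\in\{0,1,2\}$, write
\[
\phi_j(x)=w_A(x)(f^\top x)^j .
\]

\begin{definition}[Nice properties of good batches]\label{def:nice}
Let $C_0\ge1$ and $R=C_0(1+\rho)$. The good batches are \emph{nice} if the following two conditions hold.
\begin{enumerate}
\item For all $f\in F$ and all $S\subseteq B_G$ with $|S|\ge\kappa n/2$, we have $\frac1{|S|}\sum_{b\in S}(f^\top\xi_b)^2\le R^2$.
\item If $\rho\le1$, then for all $A\in\mathcal A$, $f\in F$, $j\in\{0,1,2\}$ and $a\in\R^d$,
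\[
\Big|\frac1{n'}\sum_{b\in B_G}\big(\phi_j(\xi_b+a)-\E\phi_j(\xi_b+a)\big)\Big|\le C_0(1+\|a\|_1)^2\rho .
\]
\end{enumerate}
\end{definition}

\begin{lemma}[Good batches are nice]\label{lem:nice}
For a suitable absolute constant $C_0$, the good batches are nice with probability at least $1-\delta$.
\end{lemma}

The matrix $A$ has about $d^2/2$ free parameters, yet condition 2 holds at the rate $\sqrt{d/n}$. The reason is that $w_A$ is an average of the functions $x\mapsto e^{\mathrm ig^\top x}$, which have only $d$ parameters. Niceness depends on $Y$ alone. The remaining lemmas are deterministic and hold for every $z\in\mathcal C(Y)$.

\begin{lemma}[Localization]\label{lem:loc}
If the good batches are nice, the output $q$ of \textsc{Localize} satisfies $\|q-p\|_1\le160\,\sigma R$.
\end{lemma}

Put $K=320C_0$. Let $\D_G\phi=\frac1n\sum_{b\in B_G}\phi(x_b)-\E_q\phi$ be the discrepancy without the adversarial batches.

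\begin{lemma}[Good batches against the model]\label{lem:compare}
There is an absolute constant $C_1\ge1$ with the following property. Suppose that the good batches are nice, that $\rho\le1$, that $\rho\le r\le K$ and that $\|q-p\|_1\le\sigma r$. Then, for all $f\in F$ and all $A=tM$ with $t\in[0,1]$ and $M\in\Ell$,
\[
|\D_G\phi_0|\le C_1r,\qquad |\D_G\phi_2|\le C_1r,\qquad
\Big|\D_G\phi_1-\frac{f^\top(p-q)}{\sigma}\Big|\le C_1(\sqrt t\,r+\rho).
\]
\end{lemma}

This lemma uses the fact that all the clean batches are present in the data. It is the step that would lose a logarithm if the adversary could delete some of them. We can now fix the constants:
\begin{equation}\label{eq:constants}
K=320C_0,\quad\theta=\frac1{(16C_1)^2},\quad\Lambda=3+\frac{C_1}\theta,\quad
c_0=\min\Big\{\frac1K,\frac1{512(\Lambda+2+C_1)}\Big\}.
\end{equation}

\begin{lemma}[Refinement halves the error]\label{lem:halve}
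Suppose that the good batches are nice, that $\rho/c_0\le r\le K$ and that $\|q-p\|_1\le\sigma r$. Then $q'=\textsc{Refine}(q,r)$ satisfies $\|q'-p\|_1\le\sigma r/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:time} and~\ref{lem:nice}, it suffices to show that $\|\widehat p-p\|_1\le C\sigma\rho$ when the seed is accurate and the good batches are nice. Whatever the data, the rounds of Algorithm~\ref{alg:main} at scales $r,r/2,\dots$ move the estimate by at most $4\sigma r$ in total.

If $\rho>c_0K$, Lemma~\ref{lem:loc} therefore gives $\|\widehat p-p\|_1\le160C_0\sigma(1+\rho)+4K\sigma\le C\sigma\rho$.

If $\rho\le c_0K$, then $\rho\le1$, and the error after localization is at most $\sigma K$. Let $r^*$ be the largest number of the form $K2^{-i}$ that is smaller than $\rho/c_0$. Every scale $r>r^*$ satisfies $r\ge\rho/c_0\ge n^{-1/2}$, so the corresponding round is executed. If this round starts with error at most $\sigma r$, Lemma~\ref{lem:halve} gives $\|q'-p\|_1\le\sigma r/2$. In particular $\|q'-q\|_1\le2\sigma r$, and $q'$ is accepted. By induction, the error after these rounds is at most $\sigma r^*$. Hence $\|\widehat p-p\|_1\le5\sigma r^*\le5\sigma\rho/c_0$.
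\end{proof}

\section{Discussion and future work}

In the model of \cite{CS23}, the minimax rate is now known up to absolute constants for all values of the parameters, and computational efficiency does not change it. Our polynomial has a high degree and our constants are large, so a practical version of the algorithm remains to be found. It would also be good to avoid the simulation step.

We make no claim about adversaries who delete or replace clean batches. For them, the lower bound of \cite{KMMMU26} suggests that efficient algorithms must lose a logarithmic factor. We have also kept a single non-interactive mechanism for all samples, and have not treated interactive protocols. Finally, we do not determine the rate for batches that are contaminated before they are privatized, a question also raised in \cite{CS23}.

\appendix

\section{Proofs for the upper bound}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:round}, Rounding}

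We have $\E f_if_j=\frac2\pi\arcsin M_{ij}$. The Taylor series of $\arcsin(u)-u$ has nonnegative coefficients, and entrywise powers of $M$ are positive semidefinite by the Schur product theorem. Hence $\E ff^\top\succeq\frac2\pi M$. \qed

\subsection{Proof of Lemma~\ref{lem:mech}, Properties of the mechanism}

Let $\nu$ be the uniform law on $\mathcal Z$, and let $I(j)$ be the block containing $j$. Then
\[
Q(y|j)=\nu(y)\big(1-\beta+2\beta|I(j)|\,\mathbf 1\{y_j=1\}\big).
\]
For $\alpha<\infty$, the ratio between two inputs is therefore at most $1+2m\beta/(1-\beta)=e^\alpha$.

The bound $\sigma^2\ge2/k$ is clear. For $\alpha=\infty$ it is an equality. For $\alpha<\infty$, we have $s\le2d/m$ and $m\le e^\alpha$, and also $d/m\le1\vee2de^{-\alpha}\le2d_\alpha$. Thus
\[
\frac s{\beta^2}\le\frac{2d}m\Big(2+\frac{8m^2}{(e^\alpha-1)^2}\Big)\le8d_\alpha+16d_\alpha ,
\]
which gives $\sigma^2\le48d_\alpha/k$. Any batch has $\|W\|_1\le s/\beta$, so $\|W-q\|_1\le2s/\beta=\sigma\sqrt{2sk}\le\sigma L$.

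Let $y$ be the output on an input $X\sim p'$. Then $\E[y|X]=\beta e_X$, so $\E W=p'$. Given $X$, the variable $f^\top y$ is a sum of $s$ independent terms in $[-1,1]$, one for each block. Apply Hoeffding's lemma first given $X$, and then to $f_X\in\{\pm1\}$. This yields
\[
\E\exp\big(tf^\top(y/\beta-p')\big)\le\exp\big(t^2(s/\beta^2+1)/2\big)\le\exp(t^2k\sigma^2/2).
\]
Averaging $k$ independent copies gives the last claim. \qed

\subsection{Proof of Lemma~\ref{lem:change}, Change of distribution}

Let $p_u=q+u(p'-q)$ for $u\in[0,1]$. The function $u\mapsto\E_{p_u}\phi$ is a polynomial. By the product rule and the symmetry between the $k$ samples,
\[
\frac{d}{du}\E_{p_u}\phi=k\sum_{j=1}^d(p'_j-q_j)\,\E_{p_u}[\phi\mid X_1=j].
\]
Here the conditional expectation means that the first sample is set to $j$ and the others are drawn from $p_u$.

Let $x=(W-q)/\sigma$ for a batch drawn from $p_u$. Let $x^{(j)}$ be obtained from the same random variables, except that the first sample and its coin are set to $X_1=j$ and $\zeta_1=1$. When $\zeta_1=0$, the output does not depend on $X_1$. Hence $\E_{p_u}[\phi\mid X_1=j]$ equals $\beta\,\E\phi(x^{(j)})$ plus a term that does not depend on $j$. Since $\sum_j(p'_j-q_j)=0$, we obtain
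\[
\frac{d}{du}\E_{p_u}\phi=k\beta\sum_{j=1}^d(p'_j-q_j)\,\E\big[\phi(x^{(j)})-\phi(x)\big].
\]
The two versions of the first message differ in at most two blocks. Therefore
\[
\|x^{(j)}-x\|_1\le\frac4{k\beta\sigma}=\frac4{\sqrt{2sk}}<3 .
\]
The derivative is thus at most $4\sigma^{-1}\|p'-q\|_1\E_{p_u}\ell$ in absolute value. Integrating over $u$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:time}, Running time}

\textsc{Localize} has $dk$ iterations. \textsc{Refine} is called $O(\log(2n))$ times, each time with at most $\lceil L^4\sqrt n\rceil$ iterations. By Lemma~\ref{lem:mech}, all real and simulated vectors $x$ satisfy $\|x\|_1\le L$. Each optimization over $\Ell$ therefore has a concave objective with a polynomial Lipschitz constant, and it is needed only to inverse polynomial accuracy. The ellipsoid method solves it in polynomial time. The projections on $\Pd$ also take polynomial time.

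A run computes at most $P$ scalar Monte Carlo averages, with $P$ polynomial in $n,k,d$. Each one averages variables bounded by $L^2$, and an error of $1/(500d^2\sqrt n)$ is enough for accuracy. Give each Monte Carlo step its own independent part of the seed. Fix an input and condition on the previous steps. By Hoeffding's inequality, a polynomial $N$ makes the failure probability of each average at most $e^{-nk}3^{-dnk}/P$. There are at most $3^{dnk}$ inputs, so a union bound finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:nice}, Good batches are nice}

We index the good batches by $1,\dots,n'$ and show that each condition fails with probability at most $\delta/2$.

\paragraph{Condition 1.}
Let $n_1=\lceil\kappa n/2\rceil$. An average over a larger set is an average of averages over its subsets of size $n_1$, so it suffices to treat $|S|=n_1$. Put $\xi_b^\circ=(W^b-p^b)/\sigma$. The sub-Gaussian bound of Lemma~\ref{lem:mech} implies $\E\exp((f^\top\xi^\circ_b)^2/4)\le\sqrt2$. For fixed $S$ and $f$, it follows that
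\[
\Prob\Big(\frac1{n_1}\sum_{b\in S}(f^\top\xi_b^\circ)^2>u\Big)\le2^{n_1/2}e^{-n_1u/4}.
\]
There are at most $2^d(2e/\kappa)^{n_1}$ pairs $(S,f)$. With probability at least $1-\delta/2$, all these averages are therefore at most
\[
2\log2+4\log\frac{2e}\kappa+\frac{4(d\log2+\log(2/\delta))}{n_1}\le C(1+\rho^2),
\]
where we used \eqref{eq:rho}. Since $|f^\top(\xi_b-\xi_b^\circ)|\le\eta/\sigma\le\rho$, condition 1 follows.

\paragraph{Condition 2: reduction to characters.}
Assume that $\rho\le1$. For every $f\in F$, the variable $f^\top\xi_b$ is then the sum of a centered sub-Gaussian variable and a constant in $[-1,1]$. Hence
\begin{equation}\label{eq:moments}
\big(\E|f^\top\xi_b|^l\big)^{1/l}\le C\sqrt l\qquad(l\ge1).
\end{equation}
Fix $f\in F$ and $j\in\{0,1,2\}$, put $u_b=(f^\top\xi_b)^j$, and define
\[
T(g)=\frac1{n'}\sum_b\Big(u_be^{\mathrm ig^\top\xi_b}-\E\,u_be^{\mathrm ig^\top\xi_b}\Big),
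\qquad S_{f,j}=\sup_{A\in\mathcal A}\E_{g\sim\mathcal N(0,2A)}|T(g)| .
\]
We have $w_A(\xi+a)=\E_{g\sim\mathcal N(0,2A)}\,e^{\mathrm ig^\top a}e^{\mathrm ig^\top\xi}$. Expanding $(f^\top\xi+f^\top a)^j$ shows that the left-hand side of condition 2 is at most $(1+\|a\|_1)^2\max_{j'\le2}S_{f,j'}$. It remains to prove that $S_{f,j}\le C\rho$ for all $f$ and $j$.

\paragraph{Condition 2: the expectation.}
Let $\Gamma=\frac1{n'}\sum_b\E\,u_b^2\xi_b\xi_b^\top$. For integers $l\ge0$, let $V_l=\sup\{|T(g)|:g^\top\Gamma g\le4^l\}$. Let $(\varepsilon_b)$ be independent uniform signs, and put $\Xi=\sum_b\varepsilon_bu_b\xi_b$.

We use the contraction principle \cite[Theorem 4.12]{LT91}. It states that, for $1$-Lipschitz maps $\varphi_b$ with $\varphi_b(0)=0$ and a bounded set $\mathcal T\subset\R^{n'}$,
\[
\E\sup_{t\in\mathcal T}\Big|\sum_b\varepsilon_b\varphi_b(t_b)\Big|\le2\,\E\sup_{t\in\mathcal T}\Big|\sum_b\varepsilon_bt_b\Big| .
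\]
Symmetrize the real and imaginary parts of $T$. Given the data, apply the principle with $t_b=u_bg^\top\xi_b$, taking $\varphi_b(t)=u_b(\cos(t/u_b)-1)$ for the real part and $\varphi_b(t)=u_b\sin(t/u_b)$ for the imaginary part ($\varphi_b=0$ if $u_b=0$). This gives
\[
\E V_l\le\frac C{n'}\Big(\E\Big|\sum_b\varepsilon_bu_b\Big|+\E\sup_{g^\top\Gamma g\le4^l}|g^\top\Xi|\Big).
\]
The first expectation is at most $C\sqrt{n'}$ by \eqref{eq:moments}. Since $\E\,\Xi\Xi^\top=n'\Gamma$, the vector $\Xi$ lies almost surely in the range of $\Gamma$. The supremum therefore equals $2^l(\Xi^\top\Gamma^+\Xi)^{1/2}$, where $\Gamma^+$ is the pseudo-inverse, and its expectation is at most $2^l\sqrt{n'd}$. Thus $\E V_l\le C2^l\sqrt{d/n'}$.

For any $g$, the least $l\ge0$ with $g^\top\Gamma g\le4^l$ satisfies $4^l\le1+4g^\top\Gamma g$. Consequently,
\[
|T(g)|\le(1+4g^\top\Gamma g)\sum_{l\ge0}4^{-l}V_l .
\]
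For $A\in\mathcal A$, Lemma~\ref{lem:round}, the Cauchy--Schwarz inequality and \eqref{eq:moments} give
\[
\E_{g\sim\mathcal N(0,2A)}\,g^\top\Gamma g=\frac2{n'}\sum_b\E\,u_b^2\,\xi_b^\top A\xi_b\le\pi\max_{b}\max_{f'\in F}\E\,u_b^2(f'^\top\xi_b)^2\le C .
\]
It follows that $\E S_{f,j}\le C\sum_l4^{-l}\E V_l\le C\sqrt{d/n'}\le C\rho$.

\paragraph{Condition 2: the deviation.}
Replacing batch $b$ by an independent copy changes $S_{f,j}$ by at most $(|u_b|+|u_b'|)/n'$, where $u'_b$ is the corresponding copy of $u_b$. Let $D_1,\dots,D_{n'}$ be the increments of the Doob martingale of $S_{f,j}$. By Jensen's inequality and \eqref{eq:moments}, for all integers $l\ge2$,
\[
\E\big[|D_b|^l\,\big|\,Y^1,\dots,Y^{b-1}\big]\le(2/n')^l\,\E|u_b|^l\le l!\,(C/n')^l .
\]
Bernstein's inequality for martingales then gives, with probability at least $1-e^{-\tau}$,
\[
S_{f,j}\le\E S_{f,j}+C\big(\sqrt{\tau/n'}+\tau/n'\big).
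\]
Take $\tau=\log(6\cdot2^d/\delta)$, for which $\tau/n'\le4\rho^2\le4\rho$. A union bound over the $3\cdot2^d$ pairs $(f,j)$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:loc}, Localization}

\paragraph{The medians are accurate.}
At least $n/2-\epsilon n=\kappa n/2$ good batches satisfy $f^\top W^b\ge\med(f)$, and at least as many satisfy the reverse inequality. Condition 1, applied to these two sets, gives
\begin{equation}\label{eq:med}
|\med(f)-f^\top p|\le\sigma R\qquad\text{for all }f\in F .
\end{equation}

\paragraph{A small $|\Delta_i|$ certifies a small error.}
Fix an iteration $i$, and let $M$ be the matrix found in step 1. Put $a=(p-q_i)/\sigma$ and $r=\|a\|_1$, and choose $f_*\in F$ with $f_*^\top a=r$. Good batches have $x_b=\xi_b+a$. By condition 1 and Lemma~\ref{lem:round},
\[
\frac1{n'}\sum_{b\in B_G}\big(|\xi_b|_M^2+(f_*^\top\xi_b)^2\big)\le\Big(\frac\pi2+1\Big)R^2 .
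\]
By Markov's inequality, there is a set $S$ of at least $n'/2\ge n/4$ good batches on which $|\xi_b|_M\le3R$ and $|f_*^\top\xi_b|\le3R$.

The matrix $(M+f_*f_*^\top)/2$ belongs to $\Ell$, so its objective value exceeds $\mathcal L(M)$ by at most $1/4$. This reads
\[
\frac1n\sum_{b=1}^n\log\Big(1+\frac{1+(f_*^\top x_b)^2}{1+|x_b|_M^2}\Big)\le\log2+\frac14<1 .
\]
All the terms are nonnegative, so for some $b\in S$ the fraction inside the logarithm is at most $e^4<64$. For this batch,
\[
r-3R\le|f_*^\top x_b|\le8(1+|x_b|_M)\le8(1+|a|_M+3R).
\]
As $R\ge1$, we get $r\le8|a|_M+35R$.

Let $\mu=\max_l|a^\top f^l|$. Since the seed is accurate, Lemma~\ref{lem:round} gives $\mu^2\ge\frac2\pi|a|_M^2-r^2/500$. Hence $8|a|_M\le11(\mu+r/22)$, and so $r\le22\mu+70R$. By \eqref{eq:med}, $\mu\le|\Delta_i|/\sigma+R$. We conclude that
\begin{equation}\label{eq:certif}
\|q_i-p\|_1\le22|\Delta_i|+92\sigma R .
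\end{equation}

\paragraph{Some $|\Delta_i|$ is small.}
Let $f$ be the direction chosen in step 3. Then $\Delta_i+f^\top(q_i-p)=\med(f)-f^\top p$. Projection on $\Pd$ does not increase the Euclidean distance to $p$, so \eqref{eq:med} gives
\[
\|q_{i+1}-p\|_2^2\le\|q_i-p\|_2^2+\frac{2\Delta_if^\top(q_i-p)+\Delta_i^2}{d}
\le\|q_i-p\|_2^2-\frac{|\Delta_i|\,(|\Delta_i|-2\sigma R)}{d}.
\]
If $|\Delta_i|\ge3\sigma R$, the decrease is at least $3\sigma^2/d\ge6/(dk)$. Since $\|q_1-p\|_2^2\le1$, this cannot happen in all $dk$ iterations. Thus $\min_i|\Delta_i|<3\sigma R$, and \eqref{eq:certif} bounds the error of the output by $158\sigma R$. \qed

\subsection{Proof of Lemma~\ref{lem:compare}, Good batches against the model}

The map $u\mapsto e^{-u^2}$ is $1$-Lipschitz, and $w_A(x)=\exp(-(\sqrt t\,|x|_M)^2)$. Therefore
\[
|w_A(x')-w_A(x)|\le\sqrt t\,\|x'-x\|_1\qquad\text{and}\qquad 0\le1-w_A(x)\le\sqrt t\,|x|_M .
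\]
Put $\phi_*(x)=(1-w_A(x))f^\top x$, so that $\phi_1(x)=f^\top x-\phi_*(x)$. By the two bounds above, $\phi_0$, $\phi_2$ and $\phi_*$ satisfy the hypothesis of Lemma~\ref{lem:change} with, respectively,
\[
\ell_0(x)=1,\qquad \ell_2(x)=3+2|f^\top x|+(f^\top x)^2,\qquad \ell_*(x)=\sqrt t\,\big(3+|x|_M+|f^\top x|\big).
\]

Let $b\in B_G$. We have $\|p^b-q\|_1\le\eta+\sigma r\le2\sigma r$. For $p''\in[q,p^b]$, Lemma~\ref{lem:mech} gives $\E_{p''}(f'^\top x)^2\le1+4K^2$ for all $f'\in F$. By Lemma~\ref{lem:round}, $\E_{p''}|x|_M^2\le\frac\pi2(1+4K^2)$ as well. Since $K$ is an absolute constant, Lemma~\ref{lem:change} yields
\[
|\E_{p^b}\phi_0-\E_q\phi_0|\le Cr,\qquad|\E_{p^b}\phi_2-\E_q\phi_2|\le Cr,\qquad|\E_{p^b}\phi_*-\E_q\phi_*|\le C\sqrt t\,r .
\]
For the linear part of $\phi_1$, we have $\E_{p^b}f^\top x-\E_qf^\top x=f^\top(p^b-q)/\sigma$. This is within $\rho$ of $f^\top(p-q)/\sigma$.

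Finally, apply condition 2 with $a=(p-q)/\sigma$, for which $\|a\|_1\le K$ and $x_b=\xi_b+a$. Using also $n'/n=1-\epsilon$, $\epsilon\le2\rho$ and $|\E_{p^b}\phi_j|\le1+4K^2$, we obtain
\[
\Big|\frac1n\sum_{b\in B_G}\phi_j(x_b)-\frac1{n'}\sum_{b\in B_G}\E_{p^b}\phi_j\Big|\le C\rho\qquad(j=0,1,2).
\]
The lemma follows by adding these bounds and using $\rho\le r$. \qed

\subsection{Proof of Lemma~\ref{lem:halve}, Refinement halves the error}

We have $\rho\le c_0r\le1\wedge r$, so Lemma~\ref{lem:compare} applies. Since $\Ell$ is convex, after $i\le J$ updates the matrix $A$ has the form $tM'$ with $M'\in\Ell$ and $t=i\gamma\le\theta$. Since the seed is accurate, $|\langle M',\widehat H-H(A)\rangle|\le r$ for all $M'\in\Ell$.

\paragraph{Step 4 is reached.}
Put $\Phi(A)=\D w_A$, so that $\Phi(0)=0$. We have $w_{A+\gamma M}(x)=w_A(x)e^{-u}$, with $u=\gamma|x|_M^2\le\gamma L^2$. Use $e^{-u}\le1-u+u^2/2$ on the data and $e^{-u}\ge1-u$ on the model. This gives
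\[
\Phi(A+\gamma M)\le\Phi(A)-\gamma\langle M,H(A)\rangle+\gamma^2L^4/2 .
\]
At an update, $\langle M,H(A)\rangle\ge(\Lambda-1)r$. Moreover, $\gamma L^4\le r$. Each update thus lowers $\Phi$ by at least $\gamma(\Lambda-2)r$. After $J$ updates we would have
\[
\Phi(A)\le-\theta(\Lambda-2)r<-C_1r .
\]
But the adversarial batches have nonnegative weights, so $\Phi(A)\ge\D_G\phi_0\ge-C_1r$ by Lemma~\ref{lem:compare}. This is a contradiction.

\paragraph{The adversarial batches have little influence.}
Let $A$ be the matrix at step 4, and let $f\in F$. Since $ff^\top\in\Ell$, the stopping rule gives
\[
\D\phi_2=\langle ff^\top,H(A)\rangle\le(\Lambda+2)r .
\]
By Lemma~\ref{lem:compare},
\[
\frac1n\sum_{b\in B_A}w_A(x_b)(f^\top x_b)^2=\D\phi_2-\D_G\phi_2\le(\Lambda+2+C_1)r .
\]
Also, $\frac1n\sum_{b\in B_A}w_A(x_b)\le\epsilon\le2c_0r$. The Cauchy--Schwarz inequality and \eqref{eq:constants} now give
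\[
|\D\phi_1-\D_G\phi_1|=\Big|\frac1n\sum_{b\in B_A}w_A(x_b)f^\top x_b\Big|\le r\sqrt{2c_0(\Lambda+2+C_1)}\le\frac r{16}.
\]

\paragraph{Conclusion.}
We have $f^\top v(A)=\D\phi_1$. By the last display, Lemma~\ref{lem:compare} and the accuracy of $\widehat v$,
\[
\Big|f^\top\Big(\widehat v-\frac{p-q}\sigma\Big)\Big|\le\frac r{16}+\frac r{16}+C_1\sqrt\theta\,r+C_1c_0r\le\frac r4 .
\]
This holds for all $f\in F$, so $\|q+\sigma\widehat v-p\|_1\le\sigma r/4$. Since $p\in\Pd$, passing to a closest point of $\Pd$ at most doubles this distance. \qed

\section{Lower bound: proof of Proposition~\ref{prop:lower}}\label{app:lower}

Fix $Q$, $\widehat p$ and $\psi$ satisfying \eqref{eq:def}, and write $P_p=(Qp)^{\otimes k}$. For each $p$, there is a measurable set $\mathcal G_p$ of clean families such that $P_p^{\otimes n'}(\mathcal G_p)\ge1-\delta$, and such that $\|\widehat p(z)-p\|_1\le\psi$ whenever $Y\in\mathcal G_p$ and $z\in\mathcal C(Y)$. We claim that
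\begin{equation}\label{eq:merge}
\text{if $Y\in\mathcal G_p$ and $Y'\in\mathcal G_{p'}$ differ in at most $\epsilon n$ positions, then $\|p-p'\|_1\le2\psi$.}
\end{equation}
Indeed, append to $Y$ the batches of $Y'$ in those positions, and complete the family arbitrarily to size $n$. The result belongs to both $\mathcal C(Y)$ and $\mathcal C(Y')$.

We will use the Bretagnolle--Huber inequality \cite[Section 2.4]{Tsybakov09}, in the form
\begin{equation}\label{eq:BH}
\TV\le\sqrt{1-e^{-\KL}}\le1-\tfrac12e^{-\KL}.
\end{equation}

\paragraph{A family of hypotheses.}
Let $D=\lfloor d/2\rfloor\ge d/3$, and let $u$ be the uniform distribution on $[2D]$. For $\lambda\in[0,1]$ and $v\in\{\pm1\}^D$, define
\[
p_v=u+\frac\lambda{2D}\sum_{j=1}^Dv_j(e_{2j-1}-e_{2j}).
\]
Then $\|p_v-u\|_1=\lambda$ and $\|p_v-p_{v'}\|_1=\lambda(1-v^\top v'/D)$.

For $j\le2D$, let $\ell_j$ be the density of $Q(\cdot|j)$ with respect to $Qu$. Almost everywhere, the $\ell_j$ have average $1$ and lie in $[e^{-\alpha},e^\alpha\wedge d]$. Numbers in $[a,b]$ with average $1$ have variance at most $(b-1)(1-a)$. Hence
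\[
\frac1{2D}\sum_{j\le2D}(\ell_j-1)^2\le\frac{(e^\alpha-1)^2}{e^\alpha}\wedge d=\frac d{d_\alpha}.
\]
For uniformly distributed $v$, it follows that
\[
\E_v\,\chi^2(Qp_v\|Qu)=\frac{\lambda^2}{4D^2}\sum_{j=1}^D\int(\ell_{2j-1}-\ell_{2j})^2\,d(Qu)\le\frac{\lambda^2d}{Dd_\alpha}\le\frac{3\lambda^2}{d_\alpha}.
\]
Since $\KL\le\chi^2$ and $\KL$ is additive over products,
\begin{equation}\label{eq:KL}
\E_v\KL(P_{p_v}\|P_u)\le3k\lambda^2/d_\alpha .
\end{equation}
We now make three choices of $\lambda$.

\paragraph{The contamination term.}
Take $\lambda^2=1\wedge\frac{d_\alpha h(\epsilon)}{3k}$. By \eqref{eq:KL}, some $v$ satisfies $\KL(P_{p_v}\|P_u)\le h(\epsilon)$. By \eqref{eq:BH},
\[
\TV(P_{p_v},P_u)\le\sqrt{1-\frac{1-2\epsilon}{(1-\epsilon)^2}}=\frac\epsilon{1-\epsilon}.
\]
Couple $Y\sim P_{p_v}^{\otimes n'}$ and $Y'\sim P_u^{\otimes n'}$ maximally in each position, independently across positions. The number of positions where they differ is stochastically at most a binomial variable with parameters $n'$ and $\epsilon/(1-\epsilon)$. The mean of this variable is the integer $\epsilon n$, which is therefore also a median \cite{KB80}. So the hypothesis of \eqref{eq:merge} holds with probability at least $1/2-2\delta>0$, and
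\begin{equation}\label{eq:lb1}
2\psi\ge1\wedge\sqrt{\frac{d_\alpha h(\epsilon)}{3k}} .
\end{equation}

\paragraph{Reduction to $\kappa n$ clean batches.}
Put $n_0=\kappa n=n'-\epsilon n$, a positive integer. Write a clean family as $(S,T)$, where $S$ consists of its first $n_0$ batches. Define
\[
\mathcal S_p=\big\{S:\ P_p^{\otimes\epsilon n}\big(\{T:(S,T)\in\mathcal G_p\}\big)>0\big\}.
\]
By Fubini's theorem, $\mathcal S_p$ is measurable and $P_p^{\otimes n_0}(\mathcal S_p)\ge1-\delta$. By \eqref{eq:merge},
\begin{equation}\label{eq:meet}
\mathcal S_p\cap\mathcal S_{p'}\ne\emptyset\quad\Longrightarrow\quad\|p-p'\|_1\le2\psi .
\end{equation}

\paragraph{The confidence term.}
Take $\lambda^2=1\wedge\frac{d_\alpha\log(1/\delta)}{24kn_0}$. By \eqref{eq:KL}, some $v$ satisfies $\KL(P_{p_v}^{\otimes n_0}\|P_u^{\otimes n_0})\le\frac18\log(1/\delta)$. By \eqref{eq:BH}, the total variation distance between these two laws is at most $1-\frac12\delta^{1/8}$. This is less than $1-2\delta$ when $\delta\le1/5$. The sets $\mathcal S_{p_v}$ and $\mathcal S_u$ must therefore intersect, and \eqref{eq:meet} gives
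\begin{equation}\label{eq:lb2}
2\psi\ge1\wedge\sqrt{\frac{d_\alpha\log(1/\delta)}{24k\kappa n}} .
\end{equation}

\paragraph{The dimension term.}
Take $\lambda^2=1\wedge\frac{d_\alpha D}{150kn_0}$. Draw $v$ uniformly, and then $S\sim P_{p_v}^{\otimes n_0}$. Let $\widehat v(S)$ be the first $v'$, in a fixed order, such that $S\in\mathcal S_{p_{v'}}$; if there is none, let it be a fixed sign vector. By \eqref{eq:meet},
\[
\E\|p_v-p_{\widehat v}\|_1\le2\psi+2\lambda\delta\le2\psi+2\lambda/5 .
\]
Now consider the reference law under which $S\sim P_u^{\otimes n_0}$ is independent of $v$. By \eqref{eq:KL}, the true law of $(v,S)$ has divergence at most $D/50$ from the reference law. Under the reference law, $\E e^{tv^\top\widehat v}\le e^{t^2D/2}$. As in \cite{RZ16}, the Donsker--Varadhan inequality then gives, under the true law,
\[
t\,\E\,v^\top\widehat v\le\frac D{50}+\frac{t^2D}2\qquad(t>0).
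\]
With $t=1/5$, we get $\E\,v^\top\widehat v\le D/5$, that is, $\E\|p_v-p_{\widehat v}\|_1\ge4\lambda/5$. Hence
\begin{equation}\label{eq:lb3}
5\psi\ge1\wedge\sqrt{\frac{d_\alpha d}{450k\kappa n}} .
\end{equation}

Together, \eqref{eq:lb1}, \eqref{eq:lb2} and \eqref{eq:lb3} give $\psi\ge c\,(\psi_\delta\wedge1)$. \qed

\end{document}
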